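\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{teh}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\res}{\operatorname*{res}}
\begin{document}

\title{\sc Differential constraints and higher-order reductions of the universal hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every differential constraint on the universal hierarchy of Mart\'{\i}nez Alonso and Shabat is shown to imply one of order at most two, with a potential rational in the spectral parameter. The formal higher-order deformations of its non-degenerate $N$-component hydrodynamic reductions are classified, with first derivatives allowed in denominators. Those given by differential polynomials are determined for all exponents outside one interval. They include new integrable hierarchies depending on infinitely many arbitrary functions. A general formula for the quantised eigenvalues and the eigenfunctions of the Mikhalev system is derived.
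\end{abstract}

\begin{center}\begin{minipage}{12cm}
\emph{Key words:} Hydrodynamic Chains, Differential Constraints, Dispersive Deformations, Mikhalev System.

\emph{MSC:} 37K10, 35L40.
\end{minipage}\end{center}

\section{Introduction}

The universal hierarchy \cite{MAS1,MAS2} contains the Burgers, KdV, NLS and Camassa--Holm hierarchies among its reductions. Its unknown is a series $G=1+g_1\lambda^{-1}+g_2\lambda^{-2}+\cdots$ depending on variables $x=x_0,x_1,x_2,\ldots$, and its flows are
\begin{equation}\label{hier}
\partial_nG=\langle A_n,G\rangle,\qquad A_n:=(\lambda^nG)_+,\qquad n\geq0,
\end{equation}
where $\langle U,V\rangle:=UV_x-U_xV$. The first coefficients $u=g_1$, $w=g_2$ solve the Mikhalev system \cite{Mik}
\begin{equation}\label{mik}
\partial_1u=w_x,\qquad \partial_2u=\partial_1w-uw_x+wu_x .
\end{equation}

Two kinds of reductions are considered in \cite{MAS3}. The first kind comes from differential constraints such as
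\begin{gather}
G_x+a(\lambda)=UG,\label{r1}\\
\tfrac12GG_{xx}-\tfrac14G_x^2+a(\lambda)=UG^2,\label{r2}
\end{gather}
with $U$ polynomial in $\lambda$. The second kind consists of the diagonal hydrodynamic reductions, whose classification is the main theorem of \cite{MAS3} (see also \cite{Pav1}). When the functions $f^i(R^i)$ of that theorem are not constant we may take $r_i=f^i$ as Riemann invariants, and the reductions read
\begin{equation}\label{hyd}
G_0=\exp\sum_{i=1}^N\int^{r_i}\frac{\kappa_i(t)\,dt}{\lambda-t},\qquad \partial_nr_i=A_n(r_i)\,r_{i,x},
\end{equation}
with arbitrary functions $\kappa_i$. We call $\sigma_i:=1+\kappa_i$ the \emph{exponents} of the reduction.

Both kinds were later enlarged. Potentials $U$ with movable poles were introduced in \cite{Pav2}, further multicomponent KdV and Camassa--Holm systems in \cite{BKM}, and non-diagonal hydrodynamic reductions in \cite{Pav3,ALPG}. The work closest to ours is that of Ferapontov, Novikov and Roustemoglou \cite{FNR}, who looked for reductions of \eqref{mik} of the form
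\begin{equation}\label{fnr}
w=f(u)+\ep w_1+\ep^2w_2+\cdots,
\end{equation}
with $w_d$ a differential polynomial of degree $d$ in $u$. They proved that $f$ must be quadratic, so that one may take $f=\nu u^2$, and they found that $\nu$ is quantised. Their computations gave the values $\nu=1,\frac32$ and several series of negative rational values, but no general formula. They verified the cases $\nu=1,\frac32$ up to $\ep^8$ and studied two components at low orders.

The present paper deals with any number of components and derivatives of any order. Section 2 shows that constraints of finite order lead to nothing beyond \eqref{r1} and \eqref{r2} with rational $U$ (Theorem 1).

Section 3 contains our main result, the classification to all orders of the formal deformations of \eqref{hyd} (Theorem 2). The Riemann invariant $r_i$ contributes one arbitrary function at order $\ep^d$ if $d\sigma_i$ is a constant integer $\geq2$, and none otherwise. There are no obstructions. In this theorem the derivatives $r_{i,x}$ may occur in denominators. Theorem 3 selects the deformations which are differential polynomials. There is one functional parameter for $\sigma_i=2$ or $\frac32$, and there are infinitely many for each rational $\sigma_i\in(0,\frac12]$. The polynomial question remains open for rational exponents in $(\frac12,1)$. Section 4 applies these results to the problem of \cite{FNR} (Theorem 4).

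We use the following notation. The symbols $(\;)_+$ and $(\;)_-$ denote the parts of a series with non-negative and negative powers of $\lambda$, and $\partial:=\partial_0=\partial_x$. With $S:=\ln G$ the flows take the form
\begin{equation}\label{Seq}
\partial_nS=A_nS_x-A_{n,x}.
\end{equation}
The expressions $J_1:=S_x$ and $J_2:=S_{xx}+\frac12S_x^2$ then obey
\begin{equation}\label{Jeq}
\partial_nJ_e=A_nJ_{e,x}+eA_{n,x}J_e-\partial^{e+1}A_n,\qquad e=1,2.
\end{equation}
We will also need the identity
\begin{equation}\label{gen}
\sum_{n\geq0}\mu^{-n-1}A_n(\lambda)=\frac{G(\mu)}{\mu-\lambda}.
\end{equation}

\section{Differential constraints of finite order}

Let the coefficients of a solution $G$ of \eqref{hier} lie in a field $\bF$ of characteristic zero with commuting derivations $\partial_n$. We say that $G$ is \emph{constrained} if there are differential operators $B_1,\ldots,B_p\in\bF[\partial]$, with $B_p\neq0$, such that
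\begin{equation}\label{con}
\sum_{l=1}^pB_l(\partial_ng_l)=0\qquad\text{for all }n\geq0.
\end{equation}
This covers the two usual meanings of a differential reduction.

\begin{enumerate}
\item Let $G$ satisfy an equation $F=0$ in finitely many $g_l$ and their $x$-derivatives, not containing the $x_n$ explicitly. Applying $\partial_n$ gives \eqref{con}, provided the linearization of $F$ at $G$ is not zero. For polynomial $F$ this is achieved by choosing a relation of least degree.
\item Let the $g_l$ be meromorphic differential functions of $N$ fields, on which the $\partial_n$ act as evolution equations. The linearizations of $g_1,\ldots,g_{N+1}$ are $N+1$ elements of $\bF[\partial]^N$. They are left linearly dependent because $\bF[\partial]$ is an Ore domain, and \eqref{con} follows.
\end{enumerate}

According to \eqref{gen},
\[
\sum_{n\geq0}\mu^{-n-1}\partial_nG(\lambda)=\frac{\langle G(\mu),G(\lambda)\rangle}{\mu-\lambda},
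\]
which is symmetric in $\lambda$ and $\mu$. Hence $\sum_n\lambda^{-n-1}\partial_ng_l=\partial_{l-1}G$, and \eqref{con} becomes
\[
\sum_{l=1}^pB_l\langle A_{l-1},G\rangle=0 .
\]
This is a linear ordinary differential equation for $G$ over $\bF(\lambda)$. It is non-trivial, since the coefficient of $\lambda^{p-1}$ in its operator is $B_p\partial$.

Let $L=\partial^m+q_1\partial^{m-1}+\cdots+q_m$ be the monic operator of least order over $\bF(\lambda)$ which annihilates $G$. The operator
\[
\partial_nL+L\circ(A_n\partial-A_{n,x})-\big(A_n\partial+(m-1)A_{n,x}\big)\circ L
\]
annihilates $G$ and has order less than $m$, so it vanishes. Its coefficient of $\partial^{m-1}$ gives
\begin{equation}\label{q1}
\partial_nq_1=(q_1A_n)_x-\tfrac12m(m-3)A_{n,xx}.
\end{equation}
For $m=3$ the next coefficient gives
\begin{equation}\label{q2}
\partial_nq_2=A_nq_{2,x}+2A_{n,x}q_2+q_1A_{n,xx}+2A_{n,xxx}.
\end{equation}

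Now observe that if $q\in\bF(\lambda)$ and $\Lambda\in\bF(\lambda)[\partial]$ satisfy $\partial_nq=\Lambda(A_n)$ for all $n$, then $\Lambda(G)=0$. Indeed,
\[
\lambda^n\Lambda(G)=\partial_nq+\Lambda\big((\lambda^nG)_-\big),
\]
and the order of the right-hand side at $\lambda=\infty$ is bounded independently of $n$. Thus \eqref{q1} implies
\begin{equation}\label{low}
(q_1G)_x=\tfrac12m(m-3)G_{xx}.
\end{equation}

If $m\neq3$, this is an equation of order two, so $m\leq2$ by minimality. It then integrates to \eqref{r1} with $U=-q_1$, and $a=0$ when $m=1$. If $m=3$, minimality and \eqref{low} force $q_1=0$. The same observation applied to \eqref{q2} yields $G_{xxx}=4UG_x+2U_xG$ with $U=-q_2/4$, which integrates to \eqref{r2}.

So far we know that $a_x=0$. In the two cases $a=(U-J_1)G$ and $a=(U-\frac12J_2)G^2$, respectively. Comparing \eqref{q1} and \eqref{q2} with \eqref{Jeq} we get $\partial_na=A_na_x=0$. We have proved the following.

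\begin{teh}
Every constrained solution of \eqref{hier} satisfies \eqref{r1} or \eqref{r2}, where $U\in\bF(\lambda)$ is rational in $\lambda$ and $a(\lambda)$ is a Laurent series in $\lambda^{-1}$ annihilated by all the $\partial_n$.
\end{teh}

The reductions \eqref{hyd} belong to the case $m=1$. The bound $m\leq3$ mirrors Lie's bound on the dimension of a finite-dimensional Lie algebra of vector fields on the line. The argument does not apply to formal series such as \eqref{fnr}, for which the $B_l$ have infinite order, and we will see that further reductions appear there.

\section{Higher-order reductions}

\subsection{The linearized problem}

Let $r_i$ vary in pairwise disjoint discs $\Omega_i\subset\mathbb{C}$. We assume throughout that \eqref{hyd} is \emph{non-degenerate}, meaning that $\kappa_i$ is holomorphic in $\Omega_i$ and omits the values $0,-1,-2,\ldots$

Let $\cA$ be the ring of polynomials in the derivatives $r_i^{(m)}$, $m\geq1$, with coefficients holomorphic in $\Omega_1\times\cdots\times\Omega_N$. Let $\hA$ be obtained from it by inverting the $r_{i,x}$, as is done in the theory of quasi-Miura transformations \cite{LZ}. Both rings are graded by $\deg r_i^{(m)}=m$.

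A \emph{higher-order reduction} with leading term \eqref{hyd} is a series
\[
S=\ln G_0+\sum_{d\geq1}\ep^dS_d,\qquad S_d\in\lambda^{-1}\hA_d[[\lambda^{-1}]],
\]
together with evolution equations $\partial_nr_i\in\hA[[\ep]]$ under which \eqref{Seq} holds for all $n\geq0$. It is \emph{polynomial} if $\hA$ can be replaced by $\cA$. Reductions are considered up to Miura transformations $r_i\mapsto r_i+\sum_d\ep^dM_{i,d}$, with $M_{i,d}\in\hA_d$, or $M_{i,d}\in\cA_d$ in the polynomial case.

The first $N$ coefficients of $\ln G_0$ have the invertible Jacobian matrix $(\kappa_ir_i^{l-1})$. Hence $S$ determines the flows order by order. Moreover, $[\partial_n,\partial_m]G=0$ follows from \eqref{hier} (see \cite[Theorem 1]{MAS2}), so the flows commute. A reduction is therefore a hierarchy of commuting $N$-component systems, and the coefficients of $1/G$ are conserved densities.

We call a pair $(i,d)$, $d\geq1$, \emph{resonant} if $\kappa_i$ is constant and $k=d\sigma_i$ is an integer $\geq2$. We fix points $c_j\in\Omega_j$ and put, for $\lambda\in\Omega_i$,
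\[
\Gamma_i(\lambda):=\exp\sum_{j\neq i}\int_{c_j}^{r_j}\frac{\kappa_j(t)\,dt}{\lambda-t},\qquad \rho_i:=\Gamma_i(r_i)\,r_{i,x}.
\]

\begin{lem}
Let two reductions with the same leading term agree modulo $\ep^d$, and let $Z$ be the difference of their coefficients $S_d$. Then $Z$ is a finite sum
\begin{equation}\label{Z}
Z=\sum_{i}\sum_{m\geq1}\frac{z_{i,m}}{(\lambda-r_i)^m},\qquad z_{i,m}\in\hA_d,
\end{equation}
with $z_{i,m}\in\cA_d$ if both reductions are polynomial. If $Z$ has a pole of order $k\geq2$ at $r_i$, then $(i,d)$ is resonant, $k=d\sigma_i$ and $z_{i,k}=a(r_i)\rho_i^d$ for some function $a$.
\end{lem}

\begin{proof}
In this proof $\partial_n$ and $A_n$ refer to \eqref{hyd}. Subtracting the two copies of \eqref{Seq} we find that
\begin{equation}\label{lin}
\partial_nZ-A_nZ_x
\end{equation}
is a polynomial in $\lambda$ plus simple poles at the $r_j$. From \eqref{gen} we have, for $s\in\hA$,
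\begin{equation}\label{Dmu}
\frac1{G_0(\mu)}\sum_{n}\mu^{-n-1}\partial_ns=\sum_{j,m}\frac{\partial s}{\partial r_j^{(m)}}\,\frac1{G_0(\mu)}\,\partial^m\Big(\frac{G_0(\mu)\,r_{j,x}}{\mu-r_j}\Big).
\end{equation}
This is a rational function of $\mu$ with poles only at the $r_j$, because $\partial\ln G_0(\mu)=\sum_j\kappa_jr_{j,x}/(\mu-r_j)$.

\emph{Rationality.} Put $\Pi=\prod_j(\lambda-r_j)$. The coefficients of $\lambda^{-1}$ in $\Pi\,\partial_nZ$ and in $\Pi A_nZ_x$ coincide. Multiply them by $\mu^{-n-1}/G_0(\mu)$ and sum over $n$. The first sum involves only $N+1$ coefficients of $Z$, so it is rational by \eqref{Dmu}. The second is $(\Pi Z_x)_-(\mu)$ by \eqref{gen}. Hence $Z_x$ is rational, with poles at the $r_j$.

Since $r_{j,x}$ is invertible, we can remove the multiple poles of $Z_x$ by subtracting the derivative of a sum $Z'$ of the form \eqref{Z}:
\[
(Z-Z')_x=\sum_j\frac{\tau_j}{\lambda-r_j},\qquad\tau_j\in\hA_{d+1}.
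\]
Thus $\sum_j\tau_j\varphi(r_j)$ is a total derivative for every polynomial $\varphi$. Its variational derivative with respect to $r_i$ is
\[
\sum_j\tau_{j,i}^\dagger\big(\varphi(r_j)\big)+\tau_i\varphi'(r_i)=0,
\]
where $\tau_{j,i}$ is the linearization of $\tau_j$ with respect to $r_i$ and $\dagger$ is the formal adjoint. The jets of $\varphi$ at the distinct points $r_j$ can be prescribed independently. Therefore $\tau_{j,i}=0$ for $j\neq i$, and $\tau_{i,i}=\partial\circ(\tau_i/r_{i,x})$. It follows that $\tau_i$ is a function of $r_i$ times $r_{i,x}$. As its degree is $d+1\geq2$, it vanishes, and $Z=Z'$.

The $z_{i,m}$ are linear combinations of finitely many coefficients of $Z$, through the inverse of a confluent Vandermonde matrix in the $r_j$. This gives the assertion about polynomial reductions.

\emph{The leading pole.} Let $s=z_{i,k}\neq0$ be the leading coefficient at $r_i$, with $k\geq2$. The coefficient of $(\lambda-r_i)^{-k}$ in \eqref{lin} gives
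\[
\partial_ns=A_n(r_i)s_x+kA_n'(r_i)\,r_{i,x}s,
\]
where the prime is $d/d\lambda$. Hence \eqref{Dmu} equals
\[
\frac{s_x}{\mu-r_i}+\frac{k\,r_{i,x}s}{(\mu-r_i)^2}.
\]
Let $M\geq1$ be the highest order of a derivative occurring in $s$. The coefficient of $(\mu-r_j)^{-M-1}$ in \eqref{Dmu} is
\[
(\kappa_j+1)\cdots(\kappa_j+M)\,r_{j,x}^{M+1}\,\frac{\partial s}{\partial r_j^{(M)}} .
\]
By non-degeneracy $M=1$, the only derivative in $s$ is $r_{i,x}$, and $\sigma_ir_{i,x}\,\partial s/\partial r_{i,x}=ks$. Thus $s=c(r_1,\ldots,r_N)\,r_{i,x}^d$ and $d\sigma_i=k$. Finally, the residue at $\mu=r_j$, $j\neq i$, gives $\partial c/\partial r_j=d\kappa_jc/(r_i-r_j)$. Therefore $c=a(r_i)\Gamma_i(r_i)^d$.
\end{proof}

\subsection{Construction and classification}

Simple poles in \eqref{Z} can be removed by a Miura transformation. This suggests the form
\begin{equation}\label{ans}
S=\ln G_0+T,\qquad T=\sum_{d\geq1}\ep^dT_d=\sum_i\sum_{m\geq2}\frac{s_{i,m}}{(\lambda-r_i)^m},
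\end{equation}
with finitely many terms at each order. We will determine $T$ by imposing one local condition at each point $\lambda=r_i$.

Fix $i$, drop it from the notation and put $y=\lambda-r$, $\cR=\hA[[y]]$. Functions of $\lambda$ are expanded in $\hA((y))$, and all derivations annihilate $\lambda$, so that $y_x=-r_x$. If $\kappa$ is constant, then up to a factor depending on $\lambda$ alone $1/G$ equals
\[
H:=y^\kappa\,\Gamma(\lambda)^{-1}e^{-T}.
\]
We consider three types of conditions.

\medskip\noindent{\bf Condition (O).} $T$ is regular at $\lambda=r$. This may be imposed for any $\kappa$.

\medskip\noindent{\bf Condition (N).} Let $\sigma$ be a positive rational constant, and for each resonant $d$ let $\alpha_d(\lambda)$ be holomorphic in $\Omega_i$. We require that
\begin{equation}\label{N}
H=-\eta_x\,\eta^\kappa\Big(1+\sum_d\ep^d\alpha_d(\lambda)\,\eta^{-d\sigma}\Big),\qquad \eta=\rho^{-1/\sigma}\xi,
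\end{equation}
for some $\xi=\sum_d\ep^d\xi_d\in\cR[[\ep]]$ with $\xi_0=y+O(y^2)$.

In other words, a change of the variable $x$ which is regular at $\lambda=r$ brings the form $H\,dx$ to a prescribed normal form. The idea is borrowed from the reduction of a Schr\"odinger equation to the Airy equation at a turning point \cite{AKT}. With $\nabla\xi:=\xi_x-\rho_x\xi/(\sigma\rho)$, the precise meaning of \eqref{N} is the identity
\begin{equation}\label{Nlog}
T+\ln\frac{\Gamma(\lambda)}{\Gamma(r)}+\kappa\ln\frac\xi y+\ln\frac{-\nabla\xi}{r_x}+\ln\Big(1+\sum_d\ep^d\alpha_d\,\rho^d\xi^{-d\sigma}\Big)=0
\end{equation}
in $\hA((y))[[\ep]]$. It contains no fractional powers.

\medskip\noindent{\bf Condition (B).} Let $\kappa=1/e$ with $e=1$ or $2$, and let $\beta(\lambda)$ be holomorphic in $\Omega_i$. We require that
\begin{equation}\label{B}
U:=H^e+\ep^e\beta(\lambda)J_e\in\cR[[\ep]].
\end{equation}
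This is a local version of \eqref{r1} and \eqref{r2}.

\begin{lem}
Any choice of one such condition at each $r_i$ determines a unique series \eqref{ans}. It is a higher-order reduction, with flows
\begin{equation}\label{flows}
\partial_nr_i=\frac1{\kappa_i}\res_{\lambda=r_i}A_nS_x .
\end{equation}
\end{lem}

\begin{proof}
\emph{Determination of $T$.} At order $\ep^0$, equation \eqref{Nlog} determines $\xi_0$ recursively, since the coefficient of $y^j$ in $\xi_0$, $j\geq2$, first enters with the factor $\kappa+j\neq0$. At order $\ep^d$ it reads
\begin{equation}\label{step}
T_d+\mathcal{L}\xi_d=\text{known terms},\qquad \mathcal{L}\phi:=\kappa\frac{\phi}{\xi_0}+\frac{\nabla\phi}{\nabla\xi_0}.
\end{equation}
Since $\mathcal{L}(cy^j)=(\kappa+j)cy^{j-1}+O(y^j)$, the map $\mathcal{L}:\cR\to y^{-1}\cR$ is bijective. Hence the poles of order $\geq2$ of the known terms fix the polar part of $T_d$ at $r$.

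At order $\ep^d$, condition \eqref{B} says that $e\,y\,\Gamma^{-e}T_d$ equals known terms modulo $\cR$. This again fixes the poles of order $\geq2$. Once all the polar parts of $T_d$ have been found, the equations \eqref{step} give the $\xi_d$. Every step respects the grading.

\emph{The flows.} Define $\partial_n$ by \eqref{flows} and put $\Delta:=\partial_nS-A_nS_x+A_{n,x}$. At each order $\Delta$ is rational in $\lambda$, with poles only at the $r_i$. It vanishes at infinity because $\langle A_n,G\rangle=-\langle(\lambda^nG)_-,G\rangle$. Its residues vanish by \eqref{flows}, since $\partial_nT$ has no simple poles.

Suppose that $\Delta=\ep^d\Delta_d+O(\ep^{d+1})$. It suffices to show that $\Delta_d$ has at most a simple pole at each $r_i$, for then $\Delta_d=0$. In case (O) this is clear.

In case (N), the quotient $V:=(\partial_n\eta-A_n\eta_x)/\eta_x$ belongs to $\cR[[\ep]]$, because $\nabla\xi$ is invertible in that ring. Applying $\partial_n-A_n\partial$ to the logarithm of \eqref{N} we obtain
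\[
\Delta=VS_x-V_x .
\]
At $\ep=0$ the map $V\mapsto VS_x-V_x$ sends $cy^j$ to $(\kappa+j)r_xcy^{j-1}+O(y^j)$. It is therefore injective on $\cR$, with values in $y^{-1}\cR$. Hence $V=O(\ep^d)$ and $\Delta_d\in y^{-1}\cR$.

In case (B), the computation leading to \eqref{Jeq} gives
\[
\partial_nU-A_nU_x-eA_{n,x}U+\ep^e\beta\,\partial^{e+1}A_n=-eH^e\Delta+\ep^e\beta J_e'(\Delta),
\]
where $J_1'(\Delta)=\Delta_x$ and $J_2'(\Delta)=\Delta_{xx}+S_x\Delta_x$. The left-hand side lies in $\cR[[\ep]]$. The coefficient of $\ep^d$ then shows that $y\Delta_d\in\cR$.
\end{proof}

Given functions $\alpha=\{\alpha_{i,d}\}$ indexed by the resonant pairs, let $S^\alpha$ be the reduction obtained by imposing (N) at every $r_i$ which belongs to a resonant pair, and (O) at the others. By \eqref{Nlog}, adding a function $a$ to $\alpha_{i,d}$ does not alter the orders below $d$, and it changes $T_d$ by $-\Theta_{i,d}[a]$, where
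\begin{equation}\label{Theta}
\Theta_{i,d}[a]:=\text{the terms with poles of order}\geq2\text{ in }a(\lambda)\,\rho_i^d\,\xi_0^{-k},\quad k=d\sigma_i .
\end{equation}
The leading term of $\Theta_{i,d}[a]$ is $a(r_i)\rho_i^d\,y^{-k}$.

Now let $S$ be any reduction, and assume that $S\equiv S^\alpha$ modulo $\ep^d$. By Lemma 1 we can change the $\alpha_{i,d}$ so as to cancel the leading coefficient of every multiple pole of the difference $Z$. By the same lemma the new difference has only simple poles, since $d\sigma_i$ is the only possible order of a multiple pole. The transformation $r_i\mapsto r_i-\ep^dz_{i,1}/\kappa_i$ removes them. By induction, $S$ is equivalent to some $S^\alpha$.

A non-trivial Miura transformation creates a simple pole at its lowest order, so it never takes one series \eqref{ans} into another. Different data $\alpha$ give different series by \eqref{Theta}. We thus arrive at our main result.

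\begin{teh}
Every higher-order reduction with non-degenerate leading term \eqref{hyd} is Miura equivalent to exactly one of the reductions $S^\alpha$. They are parametrized by arbitrary holomorphic functions $\alpha_{i,d}$ of one variable, one for each pair $(i,d)$ such that $d\sigma_i$ is a constant integer $\geq2$. In particular, \eqref{hyd} is rigid if and only if none of its exponents is a positive rational constant.
\end{teh}

These reductions also admit the negative flows of \cite{MAS3}. Suppose that no disc contains $0$ and that the integrals in \eqref{hyd} start at the points $c_i$. Then $G$ is holomorphic at $\lambda=0$ at each order, and $A_{-n}$ is the polar part of $\lambda^{-n}G$ there. The corresponding $\Delta$ is regular at $0$ and vanishes at infinity, so the proof of Lemma 2 applies unchanged.

For $N=1$ the terms \eqref{Theta} can be written explicitly. Let $X_l:=d^lx/dr^l\in\hA$ be the derivatives of the inverse function, and put
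\begin{equation}\label{W}
W:=\sum_{l\geq0}\frac{X_{l+1}\,y^l}{(\sigma+1)\cdots(\sigma+l)},\qquad W^{-d}=:\sum_{l\geq0}P_l\,y^l .
\end{equation}
A telescoping sum shows that $(y^\sigma W)_x=-\sigma y^\kappa$, so that $\eta^\sigma=y^\sigma W$ at $\ep=0$. Hence the coefficient of $y^{-m}$ in $\Theta_{1,d}[a]$ is
\begin{equation}\label{expl}
\sum_{j=0}^{k-m}\frac{a^{(j)}(r)}{j!}\,P_{k-m-j},\qquad 2\leq m\leq k.
\end{equation}
For $N>1$ the same formula holds, with $a\Gamma_i^d$ in place of $a$, after setting to zero all the derivatives of the $r_j$, $j\neq i$.

\subsection{Polynomial reductions}

We next ask when the denominators $r_{i,x}$ are absent.

\begin{teh}
Assume that \eqref{hyd} is non-degenerate and that no exponent is a rational constant in $(\frac12,1)$. Then the polynomial reductions with this leading term, up to polynomial Miura transformations, are in one-to-one correspondence with the following data:
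\begin{enumerate}
\item for each rational $\sigma_i\in(0,\frac12]$, arbitrary functions $\alpha_{i,d}$, one for each of the infinitely many resonant pairs $(i,d)$;
\item for each $\sigma_i\in\{\frac32,2\}$, one arbitrary function $\beta_i$.
\end{enumerate}
They are obtained by imposing {\rm(N)} in the first case, {\rm(B)} in the second and {\rm(O)} at the remaining points.
\end{teh}

\begin{proof}
\emph{These reductions are polynomial.} We argue by induction on the order in $\ep$. Solving \eqref{B} requires no division by $r_x$, so only (N) needs attention.

Put $v:=y/r_x^2$, and note that $\cA[[y]]\subset\cA[[v]]$. For $c\in\cA$ we have
\[
\frac1{r_x}\nabla(r_x^2\,c\,v^j)=-jc\,v^{j-1}+\Big(r_xc_x+(2-2j)r_{xx}c-\frac{r_x\rho_x}{\sigma\rho}\,c\Big)v^j,
\]
and $r_x\rho_x/\rho\in\cA$. The recursions in the proof of Lemma 2 therefore show that
\begin{equation}\label{xi0}
\xi_0\in r_x^2\big(v+v^2\cA[[v]]\big),
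\end{equation}
and that $\mathcal{L}$ maps $r_x^2\cA[[v]]$ onto $v^{-1}\cA[[v]]$. Furthermore,
\[
\rho^d\xi^{-k}=\Gamma(r)^d\,r_x^{d-2k}\,(\xi/r_x^2)^{-k},
\]
and $d-2k\geq0$ because $\sigma\leq\frac12$.

Suppose that all the $s_{j,m}$ are polynomial, and that $\xi$ has coefficients in $r_x^2\cA[[v]]$, below order $d$. Then the known terms in \eqref{step} lie in $\cA((v))$. Hence the coefficient of $y^{-m}$ in $T_d$ lies in $r_x^{2m}\cA$. All the polar parts of $T_d$ are thus polynomial, and \eqref{step} gives $\xi_d\in r_x^2\cA[[v]]$. This completes the induction. The flows \eqref{flows} are then polynomial too.

\emph{Exponents greater than one.} Let $k=d\sigma>d$ and $a\neq0$. We claim that $\Theta_{i,d}[a]$ can be polynomial only if $(k,d)=(2,1)$ or $(3,2)$. By the remark after \eqref{expl} we may take $N=1$.

Give every derivative $r^{(m)}$, $m\geq1$, weight one. Then $X_l$ has weight $-l$ and $P_l$ has weight $d-l$. The part of lowest weight of \eqref{expl} with $m=2$ is $aP_{k-2}\neq0$. A polynomial of positive degree has only positive weights. Hence $k=d+1$, and $P_{d-1}$, having weight one, is a multiple of $r^{(d)}$.

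On the other hand, for $\sigma=1$ the series $yW$ is the Taylor series of $x(r+y)-x(r)$, and Lagrange's inversion formula gives $P_{d-1}=r^{(d)}/(d-1)!$. If $d\geq3$, the ratio of the coefficients of $X_1^{-d-2}X_2X_{d-1}$ and $X_1^{-d-1}X_d$ in $P_{d-1}$ is a non-zero constant, independent of $\sigma$, times $(\sigma+d-1)/(\sigma+1)$. This is an injective function of $\sigma$. So $P_{d-1}$ is a multiple of $r^{(d)}$ only when $\sigma=1$, and the claim follows.

\emph{There are no others.} We repeat the induction which proved Theorem 2, now within the polynomial family. By Lemma 1 and \eqref{Theta}, the multiple-pole part of $Z$ at $r_i$ is some $\Theta_{i,d}[a]$, and it is polynomial. If $\sigma_i\leq\frac12$ it is absorbed in $\alpha_{i,d}$. If $\sigma_i>1$ it vanishes unless $(k,d)=(2,1)$ or $(3,2)$. In these two cases it is absorbed in $\beta_i$, since \eqref{B} gives for $T_e$ the leading terms $\beta(r)\rho\,y^{-2}$ and $\frac5{16}\beta(r)\rho^2y^{-3}$, respectively. The remaining simple poles are removed by a polynomial Miura transformation. Uniqueness follows as before.
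\end{proof}

\noindent{\bf The interval $\frac12<\sigma<1$.} For any positive rational exponent, \eqref{xi0} shows that the coefficient of $y^{-m}$ in $\Theta_{i,d}$ lies in $r_x^{d-2k+2m}\cA$. Hence
\begin{equation}\label{bound}
\Theta_{i,d}[a]\ \text{is polynomial whenever}\ d\geq2k-4 .
\end{equation}
By Theorem 2 such a first correction extends to all orders over $\hA$. For $\frac12<\sigma<1$ we do not know whether the extension can be chosen polynomial.

We can show, however, that the first case of Theorem 3 does not extend to any $\sigma=p/q$ in this interval. Take $p/q$ in lowest terms, so that $p\geq2$ and $q\geq3$. Fix $m\geq2$ prime to $p$, and let $(k,d)=(pj,qj)$. By Dirichlet's theorem $\ell:=p+q(k-m)$ is prime for infinitely many $j$. For large $j$ we have $\ell>2k$ and $2(k-m)>d$.

On the function $r=x^2$ one finds $P_{k-m}=c\,(2x)^dx^{-2(k-m)}$, where $c$ is the coefficient of $y^{k-m}$ in $(1+\sum_{l\geq1}f_ly^l)^{-d}$ and
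\[
f_l=\frac{(-\frac12)^l(2l-1)!!}{(\sigma+1)\cdots(\sigma+l)} .
\]
The number $d\,f_{k-m}$ has $\ell$-adic valuation $-1$, while the preceding $f_l$ are $\ell$-integral. Thus $c\neq0$, and $P_{k-m}$ has a pole at $x=0$. Since $aP_{k-m}$ is the part of lowest weight in \eqref{expl}, $\Theta_{i,d}[a]$ is not polynomial for these $d$ unless $a=0$.

\section{Reductions of the Mikhalev system}

Take $N=1$ and $G_0=(1-r/\lambda)^{-\kappa}$ with $\kappa$ constant. Then \eqref{ans} gives
\begin{equation}\label{uw}
u=\kappa r,\qquad w=\nu u^2+s_{1,2},\qquad\nu=\frac{\sigma}{2(\sigma-1)} .
\end{equation}
Thus our reductions supply series \eqref{fnr} for which the two flows \eqref{mik} commute. Commutativity of two flows is a weaker requirement than \eqref{Seq} for all $n$, so the linearized problem has more solutions. We now find all of them in $\hA$.

According to \cite[Section 2]{FNR}, the first non-zero correction $\delta$ in \eqref{fnr} satisfies
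\[
\Big[E_1^2+\big((2f'-u)E_1-E_2\big)\partial+(1-f'')u_xE_1\Big]\delta=0 .
\]
Here $E_1=\partial_1-f'\partial$ and $E_2=\partial_2-(f'^2-uf'+f)\partial$ are computed with the flows of $w=f(u)$.

From now on $X_l=d^lx/du^l$. This only rescales \eqref{expl} by a constant factor. We use $u,X_1,X_2,\ldots$ as coordinates; each $X_l$ has degree $-1$. For $f=\nu u^2$,
\[
E_1=-2\nu\,\partial_{X_1},\qquad E_2=-2\nu(4\nu-1)(u\,\partial_{X_1}+\partial_{X_2}),\qquad\partial=X_1^{-1}D,
\]
where $D=\partial_u+\sum_lX_{l+1}\partial_{X_l}$. For $\nu\neq0$ the equation becomes
\begin{equation}\label{eig}
(4\nu-1)D\,\partial_{X_2}\delta+2\nu X_1\partial_{X_1}^2\delta+(6\nu-2)\,\partial_{X_1}\delta=0 .
\end{equation}
Let $k\geq2$ and $d\geq1$ be integers with $k\neq d$, and let $I$ be a polynomial in $X_3,X_4,\ldots$ with coefficients depending on $u$. With the $P_l$ of \eqref{W} for $\sigma=k/d$, we define
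\begin{equation}\label{delta}
\delta_{k,d}[I]:=\sum_{j=0}^{k-2}\frac{D^jI}{j!}\,P_{k-2-j}.
\end{equation}

\begin{teh}
Let $\nu\neq0$.
\begin{enumerate}
\item Equation \eqref{eig} has a non-zero solution of positive degree in $\hA$ if and only if
\begin{equation}\label{spec}
\nu=\frac{k}{2(k-d)}
\end{equation}
for some such pair $(k,d)$. These solutions are finite sums of expressions \eqref{delta} over the pairs satisfying \eqref{spec}, and every such expression solves \eqref{eig}.
\item If $I=I(u)$ and $d\geq2k-4$, then $\delta_{k,d}[I]$ is a differential polynomial. The only positive values of $\nu$ with a non-zero polynomial solution of positive degree are $1$ and $\frac32$.
\item Let $\nu$ be $1$, $\frac32$ or any rational number in $[-\frac12,0)$. Then every polynomial $\delta_{k,d}[I(u)]$ is the first correction of a series \eqref{fnr} of differential polynomials for which the flows \eqref{mik} commute to all orders.
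\end{enumerate}
\end{teh}

\begin{proof}
For $I=I(u)$, the expression \eqref{delta} is the first correction of a reduction $S^\alpha$, by \eqref{expl} and \eqref{uw}. So it solves \eqref{eig}, identically in the derivatives of $I$. For general $I$ the elements $D^jI$ are still annihilated by $\partial_{X_1}$ and $\partial_{X_2}$, so the same identity shows that \eqref{delta} is a solution.

Conversely, let $\delta$ be a solution of positive degree, and let $X_1^{-h}X_2^bI$ be one of its terms with the highest power of $X_2$. Positivity of the degree gives $h>b$. The coefficient of $X_1^{-h-1}X_2^b$ in \eqref{eig} is
\[
h\,\big[2\nu(h-2b-2)+b+2\big]\,I=0 .
\]
This determines $h$, and it is \eqref{spec} with $k=b+2$ and $d=h-b$. The term of $\delta_{k,d}[I]$ with the highest power of $X_2$ is a non-zero multiple of $X_1^{-h}X_2^bI$. Subtraction lowers $b$, and induction proves part 1.

The first assertion of part 2 is \eqref{bound}. Now let $\nu>0$, so that $k>d$, and let $\delta$ be polynomial. The weight of $X_1^{-h}X_2^b$ is $d-k+2\leq1$, and every factor $X_l$ in $I$ lowers it. Since all the weights in $\delta$ are positive, $k=d+1$ and $I=I(u)$. As $k$ and $d$ are coprime, no smaller pair gives the same $\nu$, and $\delta$ is a multiple of $\delta_{k,d}[I]$. The proof of Theorem 3 then gives $d\leq2$.

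Part 3 follows from Theorem 3 and \eqref{uw}, since $-\frac12\leq\nu<0$ is equivalent to $0<\sigma\leq\frac12$.
\end{proof}

The six series of eigenvalues detected in \cite{FNR} are \eqref{spec} with $k=2,\ldots,7$ and $d\geq\max(k+1,2k-4)$. For $\nu=1$ the equations in part 3 are viscous conservation laws of the type studied in \cite{ALM}.

\vspace{0.2truecm}
\noindent{\bf Examples}

Formula \eqref{delta} gives
\begin{gather*}
\delta_{3,d}[a(u)]=\frac{d^2}{d+3}\Big(a\,u_x^{d-2}u_{xx}+\frac{d+3}{d^2}\,a'u_x^d\Big),\\
\delta_{2,d}[X_3]=u_x^{d-5}\big(3u_{xx}^2-u_xu_{xxx}\big),
\end{gather*}
in agreement with Table 2 of \cite{FNR}.

The simplest new family corresponds to $\sigma_i=\frac12$, that is, to $G_0=\prod_j(1-r_j/\lambda)^{1/2}$. The resonant orders are $d=4,6,8,\ldots$ By \eqref{flows} the first flow is
\[
\partial_1r_i=\Big(r_i-\frac12\sum_jr_j\Big)r_{i,x}+\ep^4\Big(a_i(r_i)\,r_{i,x}^4\prod_{j\neq i}(r_i-r_j)^2\Big)_x+O(\ep^6),
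\]
with arbitrary functions $a_i$. By Theorem 3 it extends to a polynomial commuting hierarchy, and $N$ further arbitrary functions enter at each higher even order.

For $N=1$ take $\alpha_4$ constant and $\alpha_6=0$, and choose a constant $\alpha_8$ which removes $u_{xxx}$ from $w_8$. By homogeneity $w_8$ is then a multiple of $u_x^4u_{xx}^2$. Its coefficient is fixed by the fact that $\partial_2u=g_{3,x}$ is a total derivative. After normalizing $\alpha_4$ we obtain
\[
w=-\tfrac12u^2+\ep^4u_x^4-8\,\ep^8u_x^4u_{xx}^2+\cdots .
\]

\end{document}
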